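\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Obig}{{\mathcal O}}

\title{A Short Proof of Sharp Smoothness\\ in Herman's Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of the theorem of Khanin and Teplinsky that a $C^r$ circle diffeomorphism with
rotation number in $D_\delta$, $0<\delta<1$, $2+\delta<r<3+\delta$, is linearized by a $C^{r-1-\delta}$
diffeomorphism. One argument covers the whole range of $r$, and only Denjoy's theorem and Denjoy's
inequality are assumed.
\end{abstract}

\section{Introduction}

The Diophantine class $D_\delta$ consists of the irrational numbers $\rho$ for which
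$q^{1+\delta}|q\rho-p|$ stays bounded away from zero over all integers $p$ and $q\ge1$.
This note gives a new proof of the following result.

\begin{theorem}[\cite{KT} for $r\le3$, \cite{Te} for $r>3$]\label{th:main}
Suppose that $0<\delta<1$ and $2+\delta<r<3+\delta$. If an orientation-preserving $C^r$ diffeomorphism $T$ of the
circle has rotation number $\rho\in D_\delta$, then there is a circle diffeomorphism $\phi$ of class
$C^{r-1-\delta}$ with
$$
\phi\circ T\circ\phi^{-1}=R_\rho,\qquad\text{where}\quad R_\rho(\theta)=\theta+\rho .
$$
\end{theorem}

The global theory of smooth linearization was founded by M.~Herman~\cite{H} and carried over to all Diophantine
rotation numbers by J.-C.~Yoccoz~\cite{Y}. Low smoothness was treated by Ya.~Sinai and K.~Khanin~\cite{SK} and by
Y.~Katznelson and D.~Ornstein~\cite{KO}, who obtained every exponent below $r-1-\delta$ for all $r>2+\delta$.
Theorem~\ref{th:main} attains the exponent $r-1-\delta$ itself, and the examples of~\cite{KO} show that it cannot
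be raised.

The simplest earlier proof known to us occupies two papers. In~\cite{KT}, K.~Khanin and A.~Teplinsky derive a
Denjoy-type inequality from three exact relations between ratio distortions, by means of two nested recursions,
and combine it with counting in dynamical partitions. In~\cite{Te}, A.~Teplinsky starts from that theorem and runs
the recursions again with finer error terms. The main additional work there is to bound certain weighted sums of
the Schwarzian derivative, which takes a summation by parts and a third recursion.

We keep the cross-ratio distortion as the basic tool, and shorten the rest by three observations.
\begin{itemize}
\item Up to a cross-ratio distortion, the derivative of a map at a point lies between the slopes of its two
adjacent chords. This gives the Denjoy-type inequality at once, in the one-step form~(\ref{eq:eps}), and the same
inequality serves for all $r$.
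\item In the linearizing coordinate, the logarithm of the cross-ratio distortion of $T$ is a coboundary, so its
mean is exactly zero. The Schwarzian sums then become errors of Riemann sums, and the only additional estimate
needed for $r>3$ is Lemma~\ref{lem:d2}.
\item If the return times are chosen so that the scale at least halves at each step, neither continued fractions
nor dynamical partitions are needed beyond Denjoy's theory.
\end{itemize}

Several ingredients are borrowed, although we prove them here. Proposition~\ref{prop:local} is a special case of
the expansions in~\cite{KT,Te}. The identities (\ref{eq:comm}) and (\ref{eq:yoccoz}), and the use of the latter to
compare consecutive displacements, come from Yoccoz's proof~\cite{Y}; see the account in~\cite[Section~2.3]{EFK}.
The argument with increasing exponents in Lemma~\ref{lem:ratio} is adapted from~\cite{Y,KT}. The second observation
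is a finite-difference form of Herman's idea~\cite{H2} of applying the Schwarzian derivative to the conjugacy
equation; in this form it needs only one derivative of the conjugacy.

The constants $C$, $c$ and those hidden in $\Obig(\cdot)$ may depend on the map under consideration and on the
exponents, but never on $n$ or on the points involved. The class $C^{2+\alpha}$ with $\alpha=1$ is understood as
that of functions with Lipschitz second derivative.

\section{Cross-ratio tools}

For a $C^1$ function $f$ with $f'>0$, write $f[x,y]=\frac{f(y)-f(x)}{y-x}$ and $f[x,x]=f'(x)$. For $x<y<z$ put
$$
\Lambda(x,y,z;f)=\log\frac{f'(y)\,f[x,z]}{f[x,y]\,f[y,z]} .
$$
This is the logarithm of a {\em cross-ratio distortion} in which two of the four points have merged at $y$.
Slopes multiply under composition, so
\begin{equation}\label{eq:chain}
\Lambda(x,y,z;f\circ g)=\Lambda(x,y,z;g)+\Lambda(g(x),g(y),g(z);f).
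\end{equation}
The {\em Schwarzian derivative} of $f$ is $Sf=\frac{f'''}{f'}-\frac32\bigl(\frac{f''}{f'}\bigr)^2$.

\begin{proposition}\label{prop:local}
Let $f'$ be positive and $1$-periodic, and let $x<y<z$ with $s=z-x\le2$.
If $f\in C^{2+\alpha}$, $0<\alpha\le1$, then
\begin{equation}\label{eq:local1}
\Lambda(x,y,z;f)=\Obig(s^{1+\alpha}).
\end{equation}
If $f\in C^{3+\beta}$, $0<\beta<1$, then
\begin{equation}\label{eq:local2}
\Lambda(x,y,z;f)=-\tfrac16\,Sf(y)\,(y-x)(z-y)+\Obig(s^{2+\beta}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi(\xi,\eta)=\log\bigl(f[y+\xi,y+\eta]/f'(y)\bigr)$ for $|\xi|,|\eta|\le s$. Then
$$
\Lambda(x,y,z;f)=\Phi(\xi,\eta)-\Phi(\xi,0)-\Phi(0,\eta)\qquad\text{for}\quad \xi=x-y,\ \ \eta=z-y,
$$
and all pure powers of $\xi$ or of $\eta$ cancel in this combination. A slope of $f$ is an average of $f'$, so it
can be computed from the Taylor expansion of $f'$ at $y$. With all derivatives taken at $y$, in the first case we
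find $\Phi=\frac{f''}{2f'}(\xi+\eta)+\Obig(s^{1+\alpha})$, which gives~(\ref{eq:local1}). In the second case
$$
e^{\Phi}=1+\frac{f''}{2f'}(\xi+\eta)+\frac{f'''}{6f'}(\xi^2+\xi\eta+\eta^2)+\Obig(s^{2+\beta}).
$$
Thus, up to $\Obig(s^{2+\beta})$, $\Phi$ is a quadratic polynomial without constant term, in which $\xi\eta$ has
the coefficient $\frac{f'''}{6f'}-\bigl(\frac{f''}{2f'}\bigr)^2=\frac16Sf$. This gives~(\ref{eq:local2}).
\end{proof}

\section{Circle diffeomorphisms}

\subsection{Preparations}

Throughout this section $T\in C^{2+\alpha}$, $0<\alpha\le1$, is an orientation-preserving circle diffeomorphism
with irrational rotation number. We identify $T$ with a lift to $\R$, whose rotation number is $\rho\in\R$. Two
classical facts are used without proof (see~\cite[Chapter~VI]{H}).

\medskip
\noindent{\bf Denjoy's theorem.} {\em There is an increasing homeomorphism $\psi$ of $\R$ such that
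$\psi(\theta+1)=\psi(\theta)+1$ and $T(\psi(\theta))=\psi(\theta+\rho)$.}

\medskip
\noindent{\bf Denjoy's inequality.} {\em If $p$ and $q\ge1$ are coprime and $|q\rho-p|<1/q$, then
$|\log(T^q)'|\le V$, where $V$ is the variation of $\log T'$ over a period.}

\medskip
Our task is to find the smoothness of $\psi$; then we take $\phi=\psi^{-1}$.

We first choose the scales. Let $\|\cdot\|$ be the distance to $\Z$, and let $\Delta_0=1$. For $n\ge1$ let $q_n$ be
the least positive integer with $\|q_n\rho\|\le\Delta_{n-1}/2$, and put
$$
\Delta_n=\|q_n\rho\|=|q_n\rho-p_n|,\qquad \tau_n=\Delta_n/\Delta_{n-1}\le\tfrac12 .
$$
By the minimality of $q_n$, the integers $p_n$ and $q_n$ are coprime, and
\begin{equation}\label{eq:sep}
\text{the points $i\rho+j$, \ $0\le i<q_n$, \ $j\in\Z$, \ are more than $\Delta_{n-1}/2$ apart.}
\end{equation}
There are $q_n$ of these points per period, so
\begin{equation}\label{eq:q}
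q_n<2/\Delta_{n-1}\qquad\text{and}\qquad|q_n\rho-p_n|<1/q_n .
\end{equation}

Define commuting maps $T_n$ by $T_n(\psi(\theta))=\psi(\theta+\Delta_n)$. Then $T_0(x)=x+1$, and for $n\ge1$ the map
$T_n$ is either $T^{q_n}-p_n$ or its inverse. Hence $|\log T_n'|\le V$. The displacement $m_n(x)=T_n(x)-x$ is
positive and $1$-periodic. We set
$$
l_n=\max m_n,\qquad \eps_n=\max|m_n'|=\max|T_n'-1|,\qquad \lambda_n=\max\frac{m_n}{m_{n-1}},
$$
so that $l_0=1$ and $\eps_0=0$. Since $2\Delta_n\le\Delta_{n-1}$, we have $T_n\circ T_n\le T_{n-1}$, and therefore
$m_{n-1}\ge m_n+m_n\circ T_n\ge(1+e^{-V})m_n$. Also, $m_n\circ\psi$ has mean $\Delta_n$, because
$\psi(\theta)-\theta$ is periodic. With $\lambda=(1+e^{-V})^{-1}$ we obtain
\begin{equation}\label{eq:decay}
\lambda_n\le\lambda<1,\qquad \Delta_n\le l_n\le\lambda_nl_{n-1}\le\lambda^n .
\end{equation}

Finally, we measure the distortion of $T_n$ on the preceding scale by
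$$
d_n=\max_x\bigl|\Lambda\bigl(T_{n-1}^{-1}(x),x,T_{n-1}(x);T_n\bigr)\bigr| .
$$
The map $T_n$ permutes the triples that occur here, so by~(\ref{eq:chain}) the maximum does not change when $T_n$ is
replaced by its inverse. Applying~(\ref{eq:chain}) to $T^{q_n}$, we get
\begin{equation}\label{eq:sum}
d_n=\max_\theta\Bigl|\sum_{i=0}^{q_n-1}G_n(\theta+i\rho)\Bigr|,
\end{equation}
where $G_n(\theta)=\Lambda\bigl(\psi(\theta-\Delta_{n-1}),\psi(\theta),\psi(\theta+\Delta_{n-1});T\bigr)$.

\subsection{Statements that hold for every irrational $\rho$}

We begin with two bounds on $d_n$. The first requires no information about $\psi$.

\begin{lemma}\label{lem:d1}
$d_n=\Obig(l_{n-1}^\alpha)$.
\end{lemma}

\begin{proof}
Fix $\theta$. For $0\le i<q_n$ let $J_i$ be the image under $\psi$ of the segment with centre $\theta+i\rho$ and
radius $\Delta_{n-1}$. By~(\ref{eq:sep}), no point of $\R$ lies in more than four of the segments $J_i+j$,
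$j\in\Z$. Hence $\sum_i|J_i|\le4$. Since $|J_i|\le2l_{n-1}$, the estimate~(\ref{eq:local1}) bounds the sum
in~(\ref{eq:sum}) by $C\sum_i|J_i|^{1+\alpha}=\Obig(l_{n-1}^\alpha)$.
\end{proof}

\begin{lemma}\label{lem:d2}
If $T\in C^{3+\beta}$, $\psi\in C^{1+\gamma}$ and $\psi'>0$, where $\beta,\gamma\in(0,1)$, then
$d_n=\Obig\bigl(\Delta_{n-1}^{1+\min\{\beta,\gamma\}}\bigr)$.
\end{lemma}

\begin{proof}
Write $t=\Delta_{n-1}$, $q=q_n$ and $\mu=\min\{\beta,\gamma\}$. The function
$X(\theta)=\Lambda(\theta-t,\theta,\theta+t;\psi)$ is continuous and $1$-periodic. Applying~(\ref{eq:chain}) to both
sides of $T\circ\psi=\psi\circ R_\rho$ gives $G_n(\theta)=X(\theta+\rho)-X(\theta)$. Consequently,
\begin{equation}\label{eq:mean}
\int_0^1G_n=0 .
\end{equation}
Since $\psi(\theta\pm t)-\psi(\theta)=\pm t\psi'(\theta)+\Obig(t^{1+\gamma})$, the expansion~(\ref{eq:local2}) reads
\begin{equation}\label{eq:GF}
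G_n=t^2F+\Obig(t^{2+\mu}),\qquad\text{where}\quad F=-\tfrac16\,(ST\circ\psi)\,(\psi')^2 .
\end{equation}
The function $F$ is $1$-periodic, belongs to $C^\mu$ and does not depend on $n$. By~(\ref{eq:q}), for $0\le i<q$ the
point $i\rho$ is within $1/q$ of $ip_n/q$, and the latter points run through all multiples of $1/q$ modulo $1$.
Comparison with a Riemann sum therefore gives $\sum_{i<q}F(\theta+i\rho)-q\int_0^1F=\Obig(q^{1-\mu})$. By
(\ref{eq:mean}) and (\ref{eq:GF}),
$$
\sum_{i<q}G_n(\theta+i\rho)=\sum_{i<q}G_n(\theta+i\rho)-q\int_0^1G_n=\Obig(t^2q^{1-\mu}+qt^{2+\mu}).
$$
This is $\Obig(t^{1+\mu})$, because $q<2/t$.
\end{proof}

\begin{remark}
Letting $n\to\infty$ in (\ref{eq:mean}) and (\ref{eq:GF}) yields $\int_0^1F=0$. After a change of variable this is
the identity $\int_0^1ST/\phi'=0$ of~\cite{SK}.
\end{remark}

The rest of the proof rests on the following two relations between consecutive scales.

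\begin{proposition}\label{prop:step}
For all $n\ge1$ and $x\in\R$,
\begin{gather}
\eps_n\le\lambda_n\eps_{n-1}+Cd_n,\label{eq:eps}\\
\left|\frac{m_n(x)}{m_{n-1}(x)}-\tau_n\right|\le\eps_n+\tau_n\eps_{n-1}.\label{eq:m}
\end{gather}
\end{proposition}

\begin{proof}
As $T_n$ and $T_{n-1}$ commute, for every $y$ we have
\begin{equation}\label{eq:comm}
T_n[y,T_{n-1}(y)]-1=\frac{m_{n-1}(T_n(y))-m_{n-1}(y)}{m_{n-1}(y)} .
\end{equation}
The numerator is at most $\eps_{n-1}m_n(y)$ in absolute value. So both slopes
$$
P=T_n[T_{n-1}^{-1}(x),x],\qquad Q=T_n[x,T_{n-1}(x)]
$$
are within $\lambda_n\eps_{n-1}$ of $1$. The slope $M=T_n[T_{n-1}^{-1}(x),T_{n-1}(x)]$ lies between $P$ and $Q$, hence
so does $PQ/M$, and thus $|PQ/M-1|\le\lambda_n\eps_{n-1}$. By the definition of $d_n$, we have
$PQ/M=T_n'(x)e^{-\Lambda}$ with $|\Lambda|\le d_n$. Since $T_n'$ and $d_n$ are bounded, $T_n'(x)=PQ/M+\Obig(d_n)$.
This proves~(\ref{eq:eps}).

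Now let $x=\psi(\theta)$. We have
\begin{equation}\label{eq:yoccoz}
\int_0^{\Delta_{n-1}}m_n(\psi(\theta+s))\,ds=\int_0^{\Delta_n}m_{n-1}(\psi(\theta+s))\,ds,
\end{equation}
because, for a primitive $\Psi$ of $\psi$, both sides are equal to
$$
\Psi(\theta+\Delta_{n-1}+\Delta_n)-\Psi(\theta+\Delta_{n-1})-\Psi(\theta+\Delta_n)+\Psi(\theta).
$$
On the left of~(\ref{eq:yoccoz}), $\psi(\theta+s)$ is within $m_{n-1}(x)$ of $x$, so the integrand differs from
$m_n(x)$ by at most $\eps_nm_{n-1}(x)$. In the same way, the integrand on the right differs from $m_{n-1}(x)$ by at
most $\eps_{n-1}m_{n-1}(x)$. Hence
$$
|\Delta_{n-1}m_n(x)-\Delta_nm_{n-1}(x)|\le(\Delta_{n-1}\eps_n+\Delta_n\eps_{n-1})\,m_{n-1}(x),
$$
which is~(\ref{eq:m}).
\end{proof}

\subsection{Statements that use the Diophantine condition}

From here on $\rho\in D_\delta$ with $0<\delta<\alpha$. Then $\Delta_n\ge cq_n^{-1-\delta}$, and (\ref{eq:q})
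gives
\begin{equation}\label{eq:dioph}
\Delta_{n-1}^{1+\delta}=\Obig(\Delta_n).
\end{equation}

\begin{lemma}\label{lem:ratio}
There are numbers $b_n\ge0$ with $\sum b_n<\infty$ such that $\lambda_n\le(1+b_n)\tau_n$ for all $n\ge1$. In
particular, $l_n=\Obig(\Delta_n)$.
\end{lemma}

\begin{proof}
By (\ref{eq:eps}), (\ref{eq:decay}) and Lemma~\ref{lem:d1}, we have
$\eps_n\le\lambda\eps_{n-1}+\Obig(\lambda^{\alpha n})$, so $\sum\eps_n<\infty$. Substituting (\ref{eq:eps})
into~(\ref{eq:m}) gives
$$
(1-\eps_{n-1})\lambda_n\le(1+\eps_{n-1})\tau_n+Cl_{n-1}^\alpha .
$$
Fix $\nu\in(\delta,\alpha)$. For large $n$ it follows that
\begin{equation}\label{eq:max}
\lambda_n\le(1+b_n)\max\{\tau_n,\,l_{n-1}^{\nu}\},\qquad 0\le b_n=\Obig(\eps_{n-1}+l_{n-1}^{\alpha-\nu}),
\end{equation}
and these $b_n$ are summable. We are free to choose finitely many of the $b_n$, so it remains to show that
$\tau_n\ge l_{n-1}^\nu$ for all large $n$.

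Write $l_n=\Delta_n^{\kappa_n}$ for $n\ge1$. By~(\ref{eq:decay}), $0<\kappa_n\le1$. Fix $K$ with
$1<K<\frac{1+\nu}{1+\delta}$, and let $n$ be large.

If $\tau_n\ge l_{n-1}^\nu$, then $l_n\le(1+b_n)\tau_nl_{n-1}\le(1+b_n)\Delta_n^{\kappa_{n-1}}$, since
$\tau_n\le\tau_n^{\kappa_{n-1}}$. Taking logarithms, we get
$\kappa_{n-1}|\log\Delta_n|\le|\log l_n|+b_n\le(1+b_n)|\log l_n|$, that is,
$$
\kappa_n\ge\kappa_{n-1}/(1+b_n).
$$

If $\tau_n<l_{n-1}^\nu$, then $l_n\le(1+b_n)l_{n-1}^{1+\nu}$, and by~(\ref{eq:dioph})
$$
\kappa_n\ge\frac{(1+\nu)|\log l_{n-1}|-C}{(1+\delta)|\log\Delta_{n-1}|+C}\ge K\kappa_{n-1}.
$$

The product $\prod(1+b_n)$ converges and $0<\kappa_n\le1$, so the second case occurs only finitely often. This
proves the first claim. The second follows, as $l_n\le\lambda_1\cdots\lambda_n$ and $\Delta_n=\tau_1\cdots\tau_n$.
\end{proof}

We can now turn any power bound on $d_n$ in the relevant range into smoothness of $\psi$.

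\begin{proposition}\label{prop:smooth}
If $d_n=\Obig(\Delta_{n-1}^{\gamma+\delta})$ with $0<\gamma<1$, then $\psi\in C^{1+\gamma}$ and $\psi'>0$.
\end{proposition}

\begin{proof}
Divide (\ref{eq:eps}) by $\Delta_n$ and use Lemma~\ref{lem:ratio} and~(\ref{eq:dioph}):
$$
\frac{\eps_n}{\Delta_n}\le(1+b_n)\frac{\eps_{n-1}}{\Delta_{n-1}}+C\Delta_{n-1}^{\gamma-1}.
$$
Here $\eps_0=0$, the product $\prod(1+b_n)$ converges, and $\Delta_n^{\gamma-1}$ grows by a factor of at least
$2^{1-\gamma}$ at each step. Therefore
\begin{equation}\label{eq:epsfinal}
\eps_n/\Delta_n=\Obig(\Delta_{n-1}^{\gamma-1}),\qquad\text{and in particular}\quad\eps_n=\Obig(\Delta_n^\gamma).
\end{equation}

Consider the difference quotients
$$
v_n(\theta)=\frac{\psi(\theta+\Delta_n)-\psi(\theta)}{\Delta_n}=\frac{m_n(\psi(\theta))}{\Delta_n},
$$
which are positive, continuous and $1$-periodic. By (\ref{eq:m}) and (\ref{eq:epsfinal}),
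$$
\left|\frac{v_n}{v_{n-1}}-1\right|\le\frac{\eps_n}{\tau_n}+\eps_{n-1}=\Obig(\Delta_{n-1}^\gamma).
$$
Hence $v_n$ converges uniformly to a positive continuous function $v$, and $v-v_n=\Obig(\Delta_n^\gamma)$. The
continuity of $\psi$ gives $\int_0^\theta v_n\to\psi(\theta)-\psi(0)$, so $\psi\in C^1$ and $\psi'=v>0$.

It follows that $v_n$ is differentiable, with $v_n'=(m_n'\circ\psi)\,v/\Delta_n=\Obig(\Delta_{n-1}^{\gamma-1})$
by~(\ref{eq:epsfinal}). Given $0<s\le1$, choose $n$ so that $\Delta_n<s\le\Delta_{n-1}$. Then
$$
|v(\theta+s)-v(\theta)|\le2\max|v-v_n|+s\max|v_n'|
=\Obig(\Delta_n^\gamma+s\Delta_{n-1}^{\gamma-1})=\Obig(s^\gamma).
$$
Thus $\psi'\in C^\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Take $\alpha=\min\{1,r-2\}$, so that $\delta<\alpha\le1$. Lemmas~\ref{lem:d1} and~\ref{lem:ratio} give
$d_n=\Obig(\Delta_{n-1}^\alpha)$. By Proposition~\ref{prop:smooth}, $\psi\in C^{1+\alpha-\delta}$ and $\psi'>0$. For
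$r\le3$ this is the required smoothness.

Let $r=3+\beta$ with $0<\beta<\delta$. We have just shown that $\psi\in C^{1+\gamma}$ for $\gamma=1-\delta$. Whenever
$\psi\in C^{1+\gamma}$ with $0<\gamma<1$, Lemma~\ref{lem:d2} and Proposition~\ref{prop:smooth} allow us to replace
$\gamma$ by
$$
\min\{\beta,\gamma\}+1-\delta,
$$
which again lies in $(0,1)$ because $\beta<\delta<1$. As long as $\gamma<\beta$, this adds $1-\delta$ to $\gamma$. So
$\gamma\ge\beta$ after finitely many steps, and one more step gives $\gamma=1+\beta-\delta$.

In both cases $\psi\in C^{r-1-\delta}$ and $\psi'>0$. Hence $\phi=\psi^{-1}$ is also of class $C^{r-1-\delta}$, and it
conjugates $T$ to $R_\rho$. \qed

\end{document}
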